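\documentclass[aps,prl,tightenlines,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Particle sizes in the soft limits of the dilaton}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent The dilaton soft theorem is commonly held to be fixed by the conformal generators through first order in the soft momentum. We show that at this order it also contains the gravitational radius of each hard particle and, for spinning particles, further moments. The corrected tree level theorem is derived for any number of soft dilatons and for massive particles of any spin. Simultaneous and consecutive limits differ by pole terms, which for hard dilatons in four dimensions measure the $a$-anomaly. A one loop calculation confirms the correction.
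\end{abstract}

\maketitle

\section{Introduction}

A massless particle of long wavelength cannot resolve the process that emits it. Its emission is therefore controlled by symmetry, as in the classic soft theorems for photons \cite{Low}, gravitons \cite{Weinberg} and pions \cite{Adler}. When conformal invariance is spontaneously broken the relevant particle is the dilaton, which serves as the Goldstone mode for dilatations and special conformal transformations at once.

Boels and Wormsbecher \cite{BW} related the soft limit of correlators to both generators. For amplitudes with massive legs they obtained the terms through order $q^0$ in the dilaton momentum, and conjectured that the order $q$ term is given by the special conformal generator. Di Vecchia, Marotta, Mojaza and Nohle \cite{DMMN} derived such a formula for scalar particles. It has passed loop and instanton tests in maximally supersymmetric Yang-Mills theory \cite{Bianchi}, and it has been argued to hold in any theory without a conformal anomaly \cite{Exact,Review}. The double soft limit was studied in \cite{DMM,Exact}. In \cite{DMM} it was conjectured that the limit with any number of soft dilatons is given by consecutive single limits.

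The main technical result of this letter is equation \eqref{eq:main}. It gives the first three orders of the tree amplitude with any number of soft dilatons, in a general conformally invariant effective action. The hard particles may be massless scalars or massive particles of any spin. Besides the amplitude without the soft dilatons, one on-shell tensor per particle is needed. For a scalar this tensor is a squared radius $\ell_i^2$, and the formula of \cite{DMMN} acquires the extra term $-\frac12\sum_i \ell_i^2\, p_i\cdot q$. The conjecture of \cite{BW} is therefore false in general, and we give counterexamples at tree level and at one loop. For massless hard scalars without a cubic potential we show that the multi-soft conjecture of \cite{DMM} holds precisely when the radii vanish.

The method of treating soft particles as a background for a covariantised action is taken from the work of Sen and collaborators on gravitons \cite{Sen,LaddhaSen,Multi}. Other related results are mentioned where they arise.

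\section{Soft dilatons as a curved background}

We work in $D\geq3$ dimensions with mostly plus signature and incoming momenta. The dilaton field $\chi=f+\xi$ is canonically normalised, and we set
\begin{equation}
d=\frac{D-2}{2},\qquad F=d\,f .
\end{equation}
Actions with non-linearly realised conformal symmetry are built from the metric $\hat g=(\chi/f)^{2/d}\eta$ and from matter fields $\Psi$ that carry frame indices \cite{Salam}. We allow any local, generally covariant functional of these, together with the Wess-Zumino term in even dimensions \cite{ST,KS}. We make three assumptions:
\begin{itemize}
\item The configuration $\chi=f$, $\Psi=0$ solves the field equations.
\item The massless fields are scalars.
\item The free action is diagonal in the species, with scalar fields for scalar particles. The inverse of its kinetic matrix $\Lambda(k)$ has only simple poles, at the particle masses. In particular, massive vector bosons are in unitary gauge.
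\end{itemize}

Let $M_{n+N}$ be the tree amplitude for $n\geq4$ hard particles, with momenta $p_i$ and polarisations $\epsilon_i$, and $N$ dilatons with momenta $q_a$ of order $\tau\to0$. Hard particles may also be dilatons. The hard momenta and the directions of the soft momenta are generic. For a set $S$ of soft dilatons we write $Q_S=\sum_{a\in S}q_a$, and $Q$ is the total soft momentum.

Introduce commuting parameters $\alpha_a$ with $\alpha_a^2=0$, and define
\begin{equation}\label{eq:background}
\Omega^d=1+\frac1f\sum_{a=1}^N\alpha_a e^{\ii q_a\cdot x},\qquad g=\Omega^2\eta,\qquad w_\mu=\partial_\mu\ln\Omega .
\end{equation}
Write $\hat g=e^{2\sigma}g$ and collect $\sigma$ and $\Psi$ into one field $\Phi$. Then $M_{n+N}$ is the coefficient of $\alpha_1\cdots\alpha_N$ in the $n$-point amplitude of $\Phi$ on the background $g$. The action for $\Phi$ is generally covariant with respect to $g$. For the Wess-Zumino term this is its cocycle property.

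Coefficients are extracted with the binomial series. Dropping a factor $F^{-|S|}e^{\ii Q_S\cdot x}$, the coefficient of $\prod_{a\in S}\alpha_a$ is given by
\begin{equation}\label{eq:coeff}
\Omega^z\to[z]_{|S|},\qquad w_\mu\Omega^z\to\ii Q_{S\mu}\,[z-d]_{|S|-1},\qquad
[z]_r\equiv\prod_{j=0}^{r-1}(z-jd),
\end{equation}
with $[z]_0=1$. We write $\cO_r(\tau^j)$ for terms of degree at least $j$ in the soft momenta that contain at least $r$ of the $\alpha_a$.

The metric $g$ is conformally flat. Its scalar curvature vanishes because $\partial^2\Omega^d=0$. The only curvature left is the traceless Ricci tensor, whose frame components are
\begin{equation}\label{eq:ricci}
R_{\mu\nu}=(D-2)\left(\Omega^{-1}\partial_\mu\partial_\nu\Omega^{-1}-\text{trace}\right)=\cO_1(\tau^2).
\end{equation}

This curvature acts as a source for $\Phi$. By the Bianchi identity, a scalar that is linear in the curvature is a derivative of the scalar curvature, and so vanishes. The massless fields thus have sources of order $\cO_2(\tau^4)$, and acquire values of order $\cO_2(\tau^2)$. Massive fields acquire at most a constant multiple of $R_{\mu\nu}$, plus $\cO_1(\tau^3)$. Substituting these values back gives only further sources of order $\cO_2(\tau^4)$, so the estimates survive iteration. We shift $\Phi$ by these values.

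Next, let $A(k)$ and $B(k)$ be Lorentz covariant functions that are regular at the hard momentum on which they act. Define $A(-\ii\nabla)$ with symmetrised covariant derivatives. Reordering derivatives produces curvature, so for some covariant $C^{\mu\nu}$,
\begin{equation}\label{eq:rule}
A(-\ii\nabla)B(-\ii\nabla)=(AB)(-\ii\nabla)+R_{\mu\nu}C^{\mu\nu}(-\ii\nabla)+\cO_1(\tau^3).
\end{equation}
This is immediate for polynomials. It extends to regular functions, since only finitely many derivatives of $A$ and $B$ enter at a fixed order in $\alpha_a$ and $\tau$.

Taking $B=A^{-1}$ shows that an off-shell propagator on $g$ is the flat one with $k\to-\ii\nabla$, up to $\cO_1(\tau^2)$. The same holds for the vertices, where the Leibniz rule adds the momenta. All internal hard lines are off shell. Hence the amputated $n$-point function on $g$ is
\begin{equation}\label{eq:hardcov}
G=\int d^Dx\,\sqrt{-g}\;V(-\ii\nabla_1,\ldots,-\ii\nabla_n)\,\Phi_1\cdots\Phi_n+\cO_1(\tau^2),
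\end{equation}
where $V$ is the amputated function in the vacuum.

To evaluate this, take $\Phi=\Omega^{-d}\phi\,e^{\ii k\cdot x}$ with constant $\phi$. The spin connection is $\Sigma_{\mu\nu}w^\nu$, where the Lorentz generators act on a vector as $(\Sigma_{\mu\nu}\phi)_\rho=\eta_{\rho\mu}\phi_\nu-\eta_{\rho\nu}\phi_\mu$. The operator $e^{y\cdot\nabla}$ transports $\Phi$ back along the geodesic with initial frame velocity $y$. With $v=y/\Omega$, this geodesic ends at $x+v-(w\cdot v)v+\frac12v^2w$ to first order in $w$. Therefore
\begin{equation}
e^{y\cdot\nabla}\Phi=\Big[1-d\,w\cdot v+v^\mu w^\nu\Sigma_{\mu\nu}
+\ii k\cdot\big(\tfrac12v^2w-(w\cdot v)v\big)\Big]e^{\ii k\cdot v}\,\Phi+\cO_1(\tau^2).
\end{equation}
This is the generating function of symmetrised derivatives. Passing from $e^{\ii k\cdot v}$ to $V(k/\Omega)$ replaces $v$ by $-\ii\,\partial/\partial k$. Collecting the powers of $\Omega$ in \eqref{eq:hardcov} then gives
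\begin{equation}\label{eq:hard}
G=\int d^Dx\;e^{\ii\sum_i k_i\cdot x}\,(1+\ii w\cdot\cK)\,\Omega^{\cD}\,V\,\phi_1\cdots\phi_n+\cO_1(\tau^2),
\end{equation}
where, with $\partial_i=\partial/\partial k_i$,
\begin{equation}
\cD=D-nd-\sum_i k_i\cdot\partial_i,\qquad
\cK_\nu=\sum_i\Big(k_i^\mu\partial_{i\mu}\partial_{i\nu}-\tfrac12k_{i\nu}\partial_i^2+d\,\partial_{i\nu}-\Sigma_{i\mu\nu}\partial_i^\mu\Big).
\end{equation}
The derivatives act on $V$, and $\Sigma_i$ acts on $\phi_i$. These operators are the dilatation and special conformal generators. By \eqref{eq:coeff}, a set $S$ of dilatons attached to the amputated function contributes
\begin{equation}\label{eq:H}
H_S=(\cD-Q_S\cdot\cK)\,[\cD-d]_{|S|-1},\qquad H_\emptyset=1 .
\end{equation}
This extends the two Ward identities of \cite{BW} to any number of insertions.

\subsection{Extension to on-shell legs}

Curvature could be dropped in \eqref{eq:hard} because it is of second order in $\tau$. On an external leg it multiplies a propagator of order $1/\tau$ and has to be kept.

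The leg $\Phi_i$ is the solution of the linearised field equation on $g$ that reduces to $\epsilon_ie^{\ii p_i\cdot x}$ at $\alpha_a=0$. The matrix $\Xi_i(k)=(k^2+m_i^2)\Lambda^{-1}(k)$ is regular near the mass shell. Acting with $\Xi_i(-\ii\nabla)$ on the field equation and using \eqref{eq:rule} gives, for any spin,
\begin{equation}\label{eq:legcov}
\Big[-\nabla^2+m_i^2+\frac{R_{\mu\nu}}{D-2}\,\cN_i^{\mu\nu}(-\ii\nabla)+\cO_2(\tau^2)+\cO_1(\tau^3)\Big]\Phi_i=0 .
\end{equation}
This defines a symmetric traceless tensor $\cN_i^{\mu\nu}$, which is a matrix on the fields. The $\cO_2(\tau^2)$ term comes from the shift of the massless fields.

Set $\Phi_i=\Omega^{-d}\phi_i$ and multiply by $\Omega^{d+2}$. Using $\partial^2\Omega^d=0$ once more,
\begin{equation}\label{eq:legflat}
\Big[-(\partial_\mu+\Sigma_{\mu\nu}w^\nu)^2+m_i^2\Omega^2
+\big(\Omega^{-1}\partial_\mu\partial_\nu\Omega^{-1}\big)\,\Omega^2\cN_i^{\mu\nu}(-\ii\partial/\Omega)\Big]\phi_i=0,
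\end{equation}
up to the same corrections. The term quadratic in $\Sigma$ is itself $\cO_2(\tau^2)$. Within these corrections we may also replace $\Omega^2\cN_i(-\ii\partial/\Omega)$ by $\cN_i(p_i)$.

Let $F^{-|S|}\phi_i(S)e^{\ii(p_i+Q_S)\cdot x}$ be the coefficient of $\prod_{a\in S}\alpha_a$ in $\phi_i$. Equation \eqref{eq:legflat} becomes the finite recursion
\begin{equation}\label{eq:recursion}
\phi_i(\emptyset)=\epsilon_i,\qquad
\phi_i(S)=\frac{-1}{2p_i\cdot Q_S+Q_S^2}\sum_{\emptyset\neq T\subseteq S}U_i\big(T;p_i+Q_{S\setminus T}\big)\,\phi_i(S\setminus T),
\end{equation}
with
\begin{align}
U_i(T;k)&=m_i^2\,[2]_{|T|}+2\,[-d]_{|T|-1}\,k^\mu Q_T^\nu\,\Sigma_{\mu\nu}+E_{\mu\nu}(T)\,\cN_i^{\mu\nu}(p_i),\label{eq:U}\\
E_{\mu\nu}(T)&=-\tfrac12[-2]_{|T|}\,Q_{T\mu}Q_{T\nu}+[-2-2d]_{|T|-2}\sum_{a\neq b\in T}q_{a\mu}q_{b\nu}.\label{eq:E}
\end{align}
The last sum runs over ordered pairs and is absent for $|T|=1$. Equation \eqref{eq:E} follows from \eqref{eq:coeff} and the identity
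\begin{equation}\nonumber
\Omega^{-1}\partial_\mu\partial_\nu\Omega^{-1}=\tfrac12\partial_\mu\partial_\nu\Omega^{-2}-F^{-2}\,\Omega^{-2-2d}\,\partial_\mu(f\Omega^d)\,\partial_\nu(f\Omega^d).
\end{equation}

It remains to remove the off-shell information in $V$. Let $\Pi_i(k)$ be a covariant projector, regular near the shell, whose image on shell is the space of polarisations of mass $m_i$. For massless scalars it is a constant matrix. For massive particles it exists because the little group is compact; for a vector it is $\eta^{\mu\nu}-k^\mu k^\nu/k^2$.

We claim that $V$ in \eqref{eq:hardcov} may be replaced by \emph{any} regular covariant function of $n$ unconstrained momenta that obeys $V\Pi_i=V$ and equals the amplitude $M_n$ on shell. Here $M_n$ is needed for all states degenerate with the hard particles. Let $W$ be the difference between the amputated function and such a replacement. Two observations determine its form.

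First, the residue of $\Lambda^{-1}$ lies in the image of $\Pi_i$. Hence $1-\Pi_i$ is a regular matrix times $\Lambda(k_i)$. Second, $W\Pi_1\cdots\Pi_n$ vanishes when $\sum_ik_i=0$ and all $k_i^2+m_i^2=0$. These constraints are independent at generic momenta, so by Taylor's theorem $W\Pi_1\cdots\Pi_n$ is a combination of them. Since $k_i^2+m_i^2=\Xi_i\Lambda(k_i)$, it follows that
\begin{equation}
W=\sum_iW_i\,\Lambda(k_i)+W_0^\mu\sum_ik_{i\mu}
\end{equation}
with regular covariant coefficients. In \eqref{eq:hardcov} the last term is a total derivative, up to curvature. The other terms are $\cO_1(\tau^2)$ by the field equation for $\Phi_i$. This proves the claim.

Inserting the legs \eqref{eq:recursion} into \eqref{eq:hard} now gives the soft theorem,
\begin{equation}\label{eq:main}
F^NM_{n+N}=\sum_{S_0,\ldots,S_n}\big(H_{S_0}V\big)\big(p_1+Q_{S_1},\ldots,p_n+Q_{S_n}\big)\,\phi_1(S_1)\cdots\phi_n(S_n)+\cO(\tau^{3-N}).
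\end{equation}
The sum runs over all ways of distributing the $N$ dilatons among $n+1$ sets, which may be empty. With a massive leg the amplitude starts at order $\tau^{-N}$, so three orders are determined.

To verify the remainder, note that each dilaton contributes at worst a factor $1/\tau$. A dropped $\cO_1(\tau^2)$ term in \eqref{eq:hard} therefore contributes at order $\tau^2\,\tau^{-(N-1)}$. The terms dropped on a leg come with one propagator. Those of type $\cO_1(\tau^3)$ contribute at order $\tau^2\,\tau^{-(N-1)}$, and those of type $\cO_2(\tau^2)$ at order $\tau\,\tau^{-(N-2)}$. All three are $\cO(\tau^{3-N})$.

The same counting shows that $\cN_i$ first enters at order $\tau^{2-N}$. In these terms all other factors can be taken at leading order, where $U_i$ is a multiple of the identity. Since $V\Pi_i=V$, only the on-shell matrix $\Pi_i\cN_i\Pi_i$ is needed.

The remainder cannot be reduced without further data. For $n$ massive scalars, the operator $\hat R^{\mu\nu}\nabla_\mu\Psi_1\nabla_\nu\Psi_2\,\Psi_3\cdots\Psi_n$ changes $M_{n+N}$ at order $\tau^{3-N}$. It changes neither $M_n$ nor any $\cN_i$.

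\subsection{Applications}

Consider first a single soft dilaton. Equation \eqref{eq:main} reads
\begin{equation}\label{eq:single}
FM_{n+1}=(\cD-q\cdot\cK)V-\sum_iV(p_i+q)\,\frac{m_i^2+p_i^\mu q^\nu\Sigma_{i\mu\nu}+\frac12q_\mu q_\nu\cN_i^{\mu\nu}}{p_i\cdot q}+\cO(q^2),
\end{equation}
where polarisations are implicit and only the shifted argument of $V$ is shown. For scalars with $\cN_i=0$ this is the formula of \cite{DMMN}.

For a general scalar, covariance gives $q_\mu q_\nu\cN_i^{\mu\nu}=\ell_i^2\,(p_i\cdot q)^2$. For degenerate species $\ell^2$ is a matrix, which we take to be diagonal. The new term is
\begin{equation}\label{eq:radius}
F\,\delta M_{n+1}=-\frac12\sum_i\ell_i^2\;p_i\cdot q\;M_n .
\end{equation}

To identify $\ell^2$, couple the same covariant action to a weak transverse traceless metric perturbation $h$ with squared momentum $-t$. Then $R_{\mu\nu}=-\frac12t\,h_{\mu\nu}$, and the coupling in \eqref{eq:legcov} is $-h_{\mu\nu}p^\mu p^\nu A(t)$ with
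\begin{equation}\label{eq:slope}
A(t)=1+\frac{\ell^2}{2(D-2)}\,t+\ldots .
\end{equation}
Thus $\ell^2$ is fixed by the slope of the gravitational form factor.

A simple counterexample to the uncorrected theorem follows. In $D=4$ take two massless, conformally coupled scalars $\varphi_j=(\chi/f)\Psi_j$ with interaction $-\frac14\lambda\varphi_1^2\varphi_2^2$. Add the conformally invariant term $-\frac14\ell^2\sqrt{-\hat g}\,\hat R^{\mu\nu}\nabla_\mu\Psi_1\nabla_\nu\Psi_1$. The amplitude $M_4(\varphi_1\varphi_1\varphi_2\varphi_2)=-\lambda$ is constant, so it is annihilated by $\cD$ and $\cK$. The added term, however, contains the vertex $\frac{\ell^2}{2f}\partial_\mu\partial_\nu\xi\,\partial^\mu\varphi_1\partial^\nu\varphi_1$. Attaching it to the two $\varphi_1$ legs gives
\begin{equation}
M_5=\frac{\lambda\,\ell^2}{2f}\;q\cdot(p_1+p_2),
\end{equation}
where the uncorrected theorem predicts $\cO(q^2)$.

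This does not conflict with the Ward identities for correlators, which fix the terms through order $q$ at fixed off-shell momentum $k$. The new term arises from $(k\cdot q)^2/((k+q)^2+m^2)$. This is of second order off shell and of first order on shell.

The vertex responsible vanishes on three-particle kinematics. In this it differs from the effective operators that correct the photon and graviton theorems \cite{EJN,LaddhaSen}. Moreover, \eqref{eq:radius} drops out by momentum conservation when all radii are equal. The tests known to us \cite{DMMN,Bianchi,Exact} use either two-derivative models at tree level, where $\ell_i=0$, or hard particles from one multiplet. They could not have detected it.

As a second application, take a non-degenerate massive particle of spin $j$ in $D=4$. Under the little group, a symmetric traceless tensor has components of spin $0$, $1$ and $2$. The Wigner-Eckart theorem then gives
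\begin{equation}
q_\mu q_\nu\cN^{\mu\nu}=\ell^2(p\cdot q)^2+c_1\,(p\cdot q)(q\cdot J)+c_2\,(q\cdot J)^2,
\end{equation}
where $J$ is the Pauli-Lubanski vector. The parity odd coefficient $c_1$ needs $j\geq\frac12$, and the quadrupole $c_2$ is independent only for $j\geq1$.

The tensor $\cN$ need not vanish even for minimal coupling. The Proca equation on $g$ is $(-\nabla^2+m^2)\Psi_\mu+R_{\mu\nu}\Psi^\nu=0$. The numerator in \eqref{eq:single} therefore acts on $\epsilon$ as $m^2\epsilon+p\,(q\cdot\epsilon)+q\,(q\cdot\epsilon)$. This agrees with the result $m^2\epsilon+(p+q)(q\cdot\epsilon)$ of the flat space Feynman rules.

As a third application, let all hard particles be massless, and assume that the massless scalars have no cubic potential. The $\cO_2(\tau^2)$ term in \eqref{eq:legcov} is then absent on shell, since it is the shift of the massless fields times that cubic coupling. The other terms of this type that were dropped are absent too: $\Sigma=0$, and $\cN^{\mu\nu}=\ell^2p^\mu p^\nu$ is homogeneous of degree two. Every $\phi_i(S)$ with $S\neq\emptyset$ is $\cO(\tau)$. The remainder in \eqref{eq:main} thus improves to $\cO(\tau^2)$, and at most one leg needs to be dressed.

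Define $X_i(S)=\sum_{a<b\in S}(p_i\cdot q_a)(p_i\cdot q_b)$. The recursion gives
\begin{equation}
\phi_i(S)=\ell_i^2\Big(\tfrac14[-2]_{|S|}\;p_i\cdot Q_S-[-2-2d]_{|S|-2}\,\frac{X_i(S)}{p_i\cdot Q_S}\Big)+\cO(\tau^2).
\end{equation}
Multiplied by $[\cD]_{N-|S|}$ and summed over $S$, the first term is the coefficient of $\frac{\ii}{2}\ell_i^2\,(p_i\cdot w)\,\Omega^{\cD-2}$. Using \eqref{eq:coeff} we obtain a closed form for all $N$,
\begin{multline}\label{eq:massless}
F^NM_{n+N}=(\cD-Q\cdot\cK)\,[\cD-d]_{N-1}V-\frac12\sum_i\ell_i^2\,(p_i\cdot Q)\,[\cD-2-d]_{N-1}V\\
-\sum_i\ell_i^2\sum_{|S|\geq2}\frac{X_i(S)}{p_i\cdot Q_S}\,[-2-2d]_{|S|-2}\,[\cD]_{N-|S|}V+\cO(\tau^2).
\end{multline}

The first term is the result of $N$ consecutive uncorrected single soft limits. To see this, add one more dilaton with momentum $q$. Through first order in the soft momenta, the uncorrected operator on the $(n+N)$-point amplitude is
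\begin{equation}\nonumber
\cD-Nd-q\cdot\cK-\sum_a(q_a+d\,q)\cdot\frac{\partial}{\partial q_a}.
\end{equation}
Since $[\cD,\cK]=\cK$, it maps the first term of \eqref{eq:massless} for $N$ dilatons to the one for $N+1$.

This proves the conjecture of \cite{DMM} when all $\ell_i$ vanish. If some $\ell_i\neq0$ and $M_n\neq0$, the conjecture fails for every $N\geq2$, because the pole at $p_i\cdot Q=0$ in the last term does not cancel. This pole survives even when all radii are equal. Terms with poles in the soft momenta were set aside in \cite{DMM}.

For $N=2$ the residue of this pole gives the amplitude for a dilaton to scatter off particle $i$. In the forward direction $p_i\cdot q_1=-p_i\cdot q_2=-s/2$, and so
\begin{equation}\label{eq:forward}
M(s)=\frac{\ell_i^2}{2F^2}\,s^2+\cO(s^3).
\end{equation}

Suppose now that $D=4$ and that the dilaton is the only massless field. The four-dilaton amplitude at low energy is $4\Delta a\,(s^2+t^2+u^2)/f^4$, where $\Delta a$ is the anomaly difference carried by the Wess-Zumino term \cite{KS,Karateev}. (The decay constant of \cite{Karateev} is $f/\sqrt2$.) Comparison with \eqref{eq:forward} gives
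\begin{equation}\label{eq:dilradius}
\ell^2_\xi=\frac{16\,\Delta a}{f^2}.
\end{equation}
The double soft theorem for hard dilatons is therefore
\begin{equation}
f^2M_{n+2}=(\cD-Q\cdot\cK)(\cD-1)V-\frac{16\Delta a}{f^2}\sum_i\frac{(p_i\cdot q_1)(p_i\cdot q_2)}{p_i\cdot(q_1+q_2)}\,V+\cO(\tau^2).
\end{equation}
The strict $a$-theorem $\Delta a>0$ \cite{KS} makes the new term unavoidable.

The dispersive argument of \cite{KS} carries over to any massless scalar. Assume that the forward amplitude is crossing even, analytic off the real axis, and grows more slowly than $s^2$. With $\mathrm{Im}\,M=s\,\sigma_i(s)$, where $\sigma_i$ is the total cross section of particle $i$ with a dilaton, \eqref{eq:forward} gives
\begin{equation}\label{eq:sumrule}
\ell_i^2=\frac{4F^2}{\pi}\int_0^\infty\frac{ds}{s^2}\,\sigma_i(s).
\end{equation}
Under these assumptions, $\ell_i^2>0$ for every massless scalar that scatters dilatons.

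\subsection{Including massive loops}

When loops of massive fields can be integrated out into a local conformally invariant action, the results above apply to that action. Radii then appear even if the classical theory has only two derivatives. As an independent check, consider five canonically normalised scalars in $D=4$ with potential
\begin{equation}
\tfrac12y^2\chi^2\,(Y_1^2+Y_2^2)+\kappa\,\chi\,\varphi_1Y_1Y_2+\tfrac14\lambda\,\varphi_1^2\varphi_2^2 .
\end{equation}
The fields $Y_j$ have mass $m=yf$. We compute the amplitude $M_5(\varphi_1\varphi_1\varphi_2\varphi_2\xi)$ at order $\lambda\kappa^2$. Further quartic couplings, such as those needed for stability at large fields, do not affect this term.

We use a renormalisation scale proportional to $\chi$, which preserves conformal invariance \cite{Englert}. The $\chi^2\varphi_1^2$ counterterm is fixed so that $\varphi_1$ is massless for every constant $\chi$. This subtracts the two-point function and its dilaton vertex at zero momentum.

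At this order the only graphs have a $Y_1Y_2$ loop on an external $\varphi_1$ leg. The inverse propagator is $k^2-B(k^2)$, with
\begin{equation}
B(k^2)=-\frac{\kappa^2f^2}{16\pi^2}\int_0^1dx\,\ln\Big(1+x(1-x)\frac{k^2}{m^2}\Big).
\end{equation}
This only rescales $M_4$ by a constant, so the uncorrected theorem again predicts $M_5=\cO(q^2)$.

The dilaton attaches either to a $\kappa$ vertex or to one of the two $Y$ propagators. For $p^2=q^2=0$ and $k=p+q$, the resulting vertex $\Gamma$ is given by
\begin{equation}
f\,\Gamma(k^2)=B(k^2)-\frac{4\kappa^2f^2}{16\pi^2}\int_\triangle\Big(\frac{m^2}{m^2+x_1x_2k^2}-1\Big).
\end{equation}
Here $\int_\triangle$ runs over Feynman parameters with $x_1+x_2+x_3=1$. Using $\int_\triangle x_1x_2=\frac1{24}$ and $\int_\triangle x_1^2x_2^2=\frac1{180}$,
\begin{equation}
f\,\Gamma(k^2)=\frac{\kappa^2f^2}{16\pi^2}\Big[\Big(-\frac16+\frac16\Big)\frac{k^2}{m^2}+\Big(\frac1{60}-\frac1{45}\Big)\frac{k^4}{m^4}+\ldots\Big].
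\end{equation}
The $k^2$ term cancels, as dilatation invariance requires, but the $k^4$ term does not. Dividing by $k^2=2p_i\cdot q$ and summing over the two legs gives
\begin{equation}\label{eq:oneloop}
fM_5=-\frac12\,\frac{\kappa^2f^2}{720\pi^2m^4}\;q\cdot(p_1+p_2)\,M_4+\cO(q^2).
\end{equation}
This has the form \eqref{eq:radius}, with $\ell_1^2=\kappa^2f^2/(720\pi^2m^4)$ for $\varphi_1$ and zero radius for $\varphi_2$.

The same number follows from the gravitational form factor. The two triangle graphs give
\begin{equation}
A(t)=1+\frac{\kappa^2f^2}{8\pi^2}\int_\triangle x_3^2\Big(\frac1{m^2-x_1x_2t}-\frac1{m^2}\Big).
\end{equation}
With $\int_\triangle x_1x_2x_3^2=\frac1{360}$ one finds $4A'(0)=\ell_1^2$, in agreement with \eqref{eq:slope}.

It also follows from the sum rule. The tree amplitude for $\varphi_1\xi\to Y_1Y_2$ is $\kappa\,[\,2(1-\beta^2)/(1-\beta^2\cos^2\theta)-1\,]$, where $\beta^2=1-4m^2/s$. After the angular integration, \eqref{eq:sumrule} becomes
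\begin{equation}
\ell_1^2=\frac{\kappa^2f^2}{32\pi^2m^4}\int_0^1d\beta\,\beta^2(1-\beta^2)\Big[3-2\beta^2-2(1-\beta^4)\frac{\mathrm{artanh}\,\beta}{\beta}\Big].
\end{equation}
The integral equals $\frac27-\frac{76}{315}=\frac2{45}$, which reproduces \eqref{eq:oneloop}.

Finally, the dilaton couples to one real scalar of mass $m$ with cubic coupling $2m^2/f$. Replacing $\kappa f$ by this coupling and including a symmetry factor $\frac12$ gives $\ell_\xi^2=1/(360\pi^2f^2)$. This agrees with \eqref{eq:dilradius}, since a free scalar has $a=1/(5760\pi^2)$ \cite{Karateev}.

\subsection{Discussion}

The conformal generators alone do not fix the dilaton soft limit of an amplitude at order $q$. The missing data are the on-shell Ricci couplings of the hard particles. With these included, the first three orders are determined for any number of soft dilatons. Soft bootstrap constructions with several species must allow for these couplings, or they will exclude consistent theories.

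The correction \eqref{eq:radius} has a simple geometric reading. It shifts $\cK_\nu$ by $\frac12\ell^2k_\nu$ on each leg, which in position space replaces $x^2$ by $x^2+\ell^2$ in the special conformal generator. This is how the corresponding isometry of anti-de Sitter space acts on an object at radial position $\ell$. The relation between the flat and anti-de Sitter realisations is known from \cite{BIK}, and the identification of radial position with transverse size from light-front holography \cite{BdT}.

We have not treated massless particles with spin or loops of massless particles. In four dimensions such loops are expected to add non-analytic terms, as they do for photons and gravitons \cite{SahooSen}. A natural setting for both extensions is a Coulomb branch of higher rank, where the massless multiplets should have different radii.

\end{document}
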